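\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sa}{\mathrm{sa}}

\title{The trace problem and $\sigma$-compact tracial boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
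We prove that a factorial tracially complete $C^*$-algebra has no traces beyond the designated ones whenever its extreme tracial boundary is a countable union of compact sets of bounded covering dimension. The boundary need not be closed, and the factors involved are arbitrary. In type $\mathrm{II}_1$ it is enough that the compact sets have property C, and we then also obtain real rank zero, stable rank one and the classification of projections.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Automatic continuity is one of the basic features of finite von Neumann algebras. The normal trace of a $\mathrm{II}_1$ factor is its only tracial state, so that the algebraic structure alone determines the $2$-norm. Much recent progress on $C^*$-algebras has come from importing facts of this kind. When a $C^*$-algebra has many traces, the object from which one imports them is its completion in the uniform $2$-norm, introduced by Ozawa \cite{Oz}. Such completions, together with Ozawa's $W^*$-bundles of factors, are the main examples of the factorial tracially complete $C^*$-algebras $(\M,X)$ of \cite{TC}. Here $X$ is a closed face of the tracial state space $T(\M)$, and the unit ball of $\M$ is complete in the supremum of the $2$-norms coming from $X$. Whether the completion process creates new traces is the first question asked in \cite{TC} (see also \cite{STW}), where it is called the trace problem.

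\begin{problem}[{\cite[Question 1.1]{TC}}]\label{P:Trace}
Let $(\M,X)$ be a factorial tracially complete $C^*$-algebra. Is $T(\M)=X$?
\end{problem}

\noindent
Evington gave a positive answer for type $\mathrm{II}_1$ algebras with complemented partitions of unity, or equivalently with uniform property $\Gamma$ \cite{Ev}. These algebras also have real rank zero and stable rank one \cite{ET}, and their projections are classified by traces \cite{TC}. Real rank zero together with the classification of projections is now known as \emph{regularity} \cite{Reg}. Uniform property $\Gamma$ is available when the extreme boundary $\partial_eX$ is compact and finite dimensional and all the associated factors have property $\Gamma$ \cite{ES}, a result which goes back to \cite{KR,Sa,TWW,Oz}. Without central sequences, Farah and Vaccaro compared projections in trivial bundles over one dimensional spaces \cite{FV}. Very recently Jekel, Ryder and White established regularity, and solved the trace problem, for all selfless $W^*$-bundles, including the locally trivial bundles of $\mathrm{II}_1$ factors \cite{JRW}. As they show, selflessness forces $\partial_eX$ to be compact and the factors to be of type $\mathrm{II}_1$ \cite[Lemma 3.23]{JRW}. Non-compact boundaries have been studied for simple $C^*$-algebras, either under conditions on the position of the boundary inside the simplex \cite{WZ,Li}, or when the boundary is countable \cite{FL}.

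In this article we solve Problem \ref{P:Trace} whenever $\partial_eX$ is a countable union of compact sets of bounded covering dimension (Theorem \ref{T:FD}). There is no assumption of separability, amenability, property $\Gamma$ or local triviality, the boundary may sit in $X$ in any way, and matrix algebras may occur alongside $\mathrm{II}_1$ factors. More generally, it suffices that $\partial_eX$ is a countable union of compact spaces with property C, and that the dimension of the set of extreme traces of type $\mathrm{I}_n$ grows at most linearly in $n$ (Theorem \ref{T:Main}). In type $\mathrm{II}_1$ the second condition is vacuous, and we prove that $\M$ is regular and has stable rank one (Theorem \ref{T:Reg}). For bundles of $\mathrm{II}_1$ factors these conclusions are of the same kind as those of \cite{JRW}; the cases of non-compact boundaries and of mixed types lie outside that framework. We do not settle Problem \ref{P:Trace} for arbitrary simplices.

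Let us describe the argument. An element of $\M$ need not have a polar decomposition in $\M$, because its kernel can jump from one trace to the next. If it has no kernel at any trace, then it does have one. All of our results come from showing that a generic element, of a suitable space of matrices over $\M$, has no unnecessary kernel. This property is well suited to non-compact boundaries. The size of the kernel is an upper semicontinuous affine function on $X$, so it can be tested at extreme points, and Baire's theorem lets us treat one compact set $K\subset\partial_eX$ at a time while ignoring the rest of the simplex. Over $K$ we add a finite sequence of ever smaller local perturbations, each cut down by functions supported on disjoint open sets. A given perturbation must remove the kernel whatever the earlier cut-off functions happen to be. In a matrix algebra this is a dimension count. In a $\mathrm{II}_1$ factor a random diagonal perturbation does the job.

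Several of these ideas have been used before. Baire category arguments are used to prove regularity in \cite{JRW}, where the perturbations come from free probability. Realising functions on the extreme boundary inside the algebra, and using them to glue along coloured covers, is the method of \cite{KR,Sa,TWW,Oz}. Our estimate for random perturbations is a soft version of Wegner's estimate \cite{We}, and the passage to property C follows the pattern of Uspenskij's selection theorem \cite{Us}.

Section \ref{Sect2} fixes notation and reduces the trace problem to a statement about kernels. Section \ref{Sect3} contains the local perturbation and the gluing procedure, and deals with boundaries of bounded dimension. Section \ref{Sect4} treats property C and regularity.

\section{Kernels and polar decompositions}\label{Sect2}

\noindent
A \emph{tracially complete $C^*$-algebra} is a pair $(\M,X)$, where $\M$ is a unital $C^*$-algebra and $X\subset T(\M)$ is non-empty, weak$^*$-compact and convex, such that
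$$
\|x\|_{2,X}=\sup_{\tau\in X}\|x\|_{2,\tau},\qquad \|x\|_{2,\tau}=\tau(x^*x)^{1/2},
$$
defines a norm in which the unit ball of $\M$ is complete. It is \emph{factorial} if $X$ is a face of $T(\M)$. Throughout, $(\M,X)$ denotes a factorial tracially complete $C^*$-algebra.

For $\tau\in X$ let $\M_\tau=\pi_\tau(\M)''$ be the von Neumann algebra generated by the GNS-representation. We omit $\pi_\tau$ from the notation. As $\|\cdot\|_{2,X}$ is a norm, an identity holds in $\M$ once it holds in every $\M_\tau$. If $\tau\in\partial_eX$, then $\tau$ is extreme in $T(\M)$ and so $\M_\tau$ is a finite factor. Put $n(\tau)=n$ if $\M_\tau\cong M_n$, and $n(\tau)=\infty$ if $\M_\tau$ is of type $\mathrm{II}_1$. We say that $(\M,X)$ is of \emph{type $\mathrm{II}_1$} if $n(\tau)=\infty$ for all $\tau\in\partial_eX$.

Traces are extended to matrices without normalising, and $\|x\|_{2,\tau}$ is defined for rectangular matrices by the same formula as above. For a matrix $x$ over $\M_\tau$ we write $\ker(x)$ for the projection onto its kernel and $s(x)=1-\ker(x)$.

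Two elementary facts will be used repeatedly. The first is a form of Dini's theorem:
\begin{itemize}
\item[(D)] if continuous real functions $f_\delta$ on a compact space decrease, as $\delta\downarrow0$, to a function which is everywhere less than $\eps$, then $\max f_\delta<\eps$ for some $\delta>0$.
\end{itemize}
The second concerns truncation. For $\eta>0$ and a matrix $z$ over $\M$, let $\psi_\eta(z)=zg(|z|)$, where $g(t)=\eta/\max(t,\eta)$. Then $\|\psi_\eta(z)\|\leq\eta$, and $\psi_\eta(z)$ is self-adjoint if $z$ is. Moreover, for each matrix $w$ over $\M_\tau$ of the same size as $z$,
\begin{equation}\label{E:Trunc}
\|w\|\leq\eta\quad\Longrightarrow\quad\|\psi_\eta(z)-w\|_{2,\tau}\leq\|z-w\|_{2,\tau}.
\end{equation}
Indeed, if $z=v|z|$ and $h=(|z|-\eta)_+$, then $z-\psi_\eta(z)=vh$, and the inner product of this element with $\psi_\eta(z)-w$ has real part $\eta\tau(h)-\mathrm{Re}\,\tau(hv^*w)\geq0$.

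The following definition allows us to treat rectangular matrices and self-adjoint elements together.

\begin{definition}\label{D:Problem}
A \emph{perturbation problem} is a triple $(V,a,q)$ of one of two types:
\begin{itemize}
\item[(R)] $V=M_{l,k}(\M)$ for some $k,l\in\N$, $a\in M_k(\M)$ is a positive contraction and $q\in M_l(\M)$ is a projection;
\item[(S)] $V=\M_\sa$ and $a=q=1$ (here we put $k=l=1$).
\end{itemize}
For $\tau\in X$, let $V_\tau$ be $M_{l,k}(\M_\tau)$ or $(\M_\tau)_\sa$ respectively. For $x\in V_\tau$ and $\delta>0$ set
$$
D_{\tau,\delta}(x)=\tau\big(a\,\delta(\delta+|qxa|^2)^{-1}\big),\qquad D_\tau(x)=\tau\big(a\ker(qxa)\big).
$$
A set $\C\subset V_\tau$ is \emph{$\eps$-good at $\tau$} if $D_\tau(c)<\eps$ for all $c\in\C$. A subset of $V$ is \emph{$\eps$-good on} $F\subset X$ if it is $\eps$-good at each point of $F$.
\end{definition}

Note that $D_{\tau,\delta}(x)$ decreases to $D_\tau(x)$ as $\delta\downarrow0$. The resolvent identity and the Cauchy--Schwarz inequality give
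\begin{equation}\label{E:Lip}
|D_{\tau,\delta}(x)-D_{\tau,\delta}(x')|\leq 2R\sqrt k\,\delta^{-1}\|x-x'\|_{2,\tau}
\end{equation}
for $x,x'\in V_\tau$ of norm at most $R$. We always give $V$ the operator norm topology. The function $(\tau,x)\mapsto D_{\tau,\delta}(x)$ is continuous on $X\times V$, so $(\tau,x)\mapsto D_\tau(x)$ is upper semicontinuous. This has the following consequence.
\begin{itemize}
\item[(O)] If a compact set $\C\subset V$ is $\eps$-good on a compact set $F\subset X$, then there are $r>0$ and a closed neighbourhood of $F$ on which $\C+w$ is $\eps$-good for every $w\in V$ with $\|w\|\leq r$.
\end{itemize}

We say that a perturbation problem is \emph{solvable over} a compact set $K\subset X$ if, for all $x\in V$ and $\eps>0$, there is $z\in V$ with $\|z\|\leq\eps$ and $D_\tau(x+z)<\eps$ for all $\tau\in K$.

\begin{lemma}\label{L:Polar}
Let $(V,a,q)$ be a perturbation problem. Suppose that $\partial_eX$ is a countable union of compact sets over each of which it is solvable. Then for a dense set of $x\in V$ there is $w\in M_{l,k}(\M)$ with
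$$
w^*w=a,\qquad qw=w,
$$
whose image at each $\tau\in X$ is $v_\tau a^{1/2}$, where $qxa=v_\tau|qxa|$ is the polar decomposition over $\M_\tau$.
\end{lemma}
\begin{proof}
Write $\partial_eX=\bigcup_iK_i$ as in the statement. For $i,m\in\N$, the set of $x\in V$ with $D_\tau(x)<1/m$ for all $\tau\in K_i$ is open by (O) and dense by hypothesis. By Baire's theorem, a dense set of $x\in V$ satisfy $D_\tau(x)=0$ for all $\tau\in\partial_eX$. Fix such an $x$. The function $\tau\mapsto D_\tau(x)$ is affine and upper semicontinuous, so by Bauer's maximum principle it attains its maximum at an extreme point. It therefore vanishes on $X$, and (D) gives
\begin{equation}\label{L:Polar:1}
\lim_{\delta\rightarrow0}\ \max_{\tau\in X}D_{\tau,\delta}(x)=0.
\end{equation}

Put $z=qxa$ and consider the contractions $w_\delta=z(\delta+|z|^2)^{-1/2}a^{1/2}$ in $M_{l,k}(\M)$. Let $h_\delta=|z|(\delta+|z|^2)^{-1/2}$, so that $0\leq h_\delta\leq1$ and $w_\delta=v_\tau h_\delta a^{1/2}$ over $\M_\tau$. Then
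$$
\|w_\delta-v_\tau a^{1/2}\|_{2,\tau}^2\leq\tau\big(a(1-h_\delta)^2\big)\leq\tau\big(a(1-h_\delta^2)\big)=D_{\tau,\delta}(x).
$$
By (\ref{L:Polar:1}) and completeness, the entries of $w_\delta$ converge in $\|\cdot\|_{2,X}$ to those of some $w\in M_{l,k}(\M)$, whose image at $\tau$ is $v_\tau a^{1/2}$. As $qv_\tau=v_\tau$, we have $qw=w$. As $\tau(a\ker(z))=0$, we have $w^*w=a^{1/2}s(z)a^{1/2}=a$ at every $\tau\in X$.
\end{proof}

Next we show that a weak form of comparison, of the kind supplied by Lemma \ref{L:Polar}, is enough for the trace problem. The second half of the proof is the known fact that $\|\cdot\|_{2,X}$-continuous traces lie in $X$ (see \cite[Section 3]{TC}), and we include it for the reader's convenience.

\begin{lemma}\label{L:Criterion}
Suppose that there is $l\in\N$ with the following property. For every $k\in\N$ and every positive contraction $a\in M_k(\M)$ with $\tau(s(a))\leq1$ for all $\tau\in X$, there is $w\in M_{l,k}(\M)$ with $w^*w=a$. Then $T(\M)=X$.
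\end{lemma}
\begin{proof}
Fix $\sigma\in T(\M)$ and $0<\eps<1/2$, and put $C=2l/\eps$. We claim that every positive contraction $b\in\M$ satisfies
\begin{equation}\label{L:Criterion:1}
\sigma(b)\leq\eps+C\max_{\tau\in X}\tau(b).
\end{equation}
Let $t=\max_{\tau\in X}\tau(b)$. The claim is clear if $t=0$ or $t\geq\eps$. Otherwise let $k=\lfloor\eps/t\rfloor\geq\eps/(2t)$ and $c=(b-\eps)_+$. Then $\tau(s(c))\leq t/\eps\leq1/k$ for $\tau\in X$, so the hypothesis applies to $a=c\otimes1_k$. The resulting $w$ is a contraction, and hence
$$
k\sigma(c)=\sigma(w^*w)=\sigma(ww^*)\leq l.
$$
Thus $\sigma(b)\leq\eps+l/k\leq\eps+Ct$, as claimed.

The expression $\sigma(b)-C\tau(b)$ is affine in each of $b$ and $\tau$, and $X$ is compact. So (\ref{L:Criterion:1}) and the minimax theorem give a single $\tau\in X$ with $\sigma(b)\leq\eps+C\tau(b)$ for all positive contractions $b\in\M$. Let $\rho=\sigma+\tau$. Both $\sigma$ and $\tau$ extend normally to $\pi_\rho(\M)''$, and by Kaplansky's density theorem the last inequality holds there too. There is a central positive contraction $h\in\pi_\rho(\M)''$ with $\sigma=\rho(h\,\cdot)$ and $\tau=\rho((1-h)\,\cdot)$. Let $e$ be the support of $(h-2C(1-h))_+$. Then $\sigma(e)\geq2C\tau(e)$, so $\sigma(e)\leq\eps+\sigma(e)/2$ and $\sigma(e)\leq2\eps$. The trace $\sigma((1-e)\,\cdot)$ is dominated by $2C\tau$. As $X$ is a face, its normalisation $\sigma'$ lies in $X$, and $\|\sigma-\sigma'\|\leq4\eps$. Since $\eps$ was arbitrary and $X$ is closed, $\sigma\in X$.
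\end{proof}

\section{Continuous perturbations over the extreme boundary}\label{Sect3}

\noindent
In this section we fix a perturbation problem $(V,a,q)$. Our aim is Lemma \ref{L:FD}, which solves it over finite dimensional compact subsets of $\partial_eX$. We first show that a perturbation which depends continuously on the trace can be approximated by a single element of $V$. This is a variant of \cite[Theorem 3]{Oz} and \cite[Lemma 3.3]{TWW}. We give a direct proof, as $K$ will in general be neither metrisable nor all of $\partial_eX$.

\begin{lemma}\label{L:Functions}
Let $K\subset\partial_eX$ be compact, let $\zeta:K\rightarrow V$ be continuous and let $\gamma>0$. Then there is $z\in V$ with $\|z\|\leq\max_{\tau\in K}\|\zeta(\tau)\|$ and
$$
\|z-\zeta(\tau)\|_{2,\tau}<\gamma,\qquad\tau\in K.
$$
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of those $\varphi\in C(K,\mathbb R)$ for which
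$$
\inf_{b\in\M_\sa}\ \max_{\tau\in K}\|b-\varphi(\tau)1\|_{2,\tau}=0.
$$
This is a closed subspace containing the constants. By (\ref{E:Trunc}) the approximants $b$ can be taken uniformly bounded, so forming Jordan products shows that $\mathcal A$ is an algebra. We will show that it contains $\tau\mapsto\tau(g)$ for each $g\in\M_\sa$. The Stone--Weierstrass theorem then gives $\mathcal A=C(K,\mathbb R)$, and the lemma follows: approximate $\zeta$ uniformly by a finite sum $\sum_i\varphi_iy_i$ with $\varphi_i\in C(K,\mathbb R)$ and $y_i\in V$, replace each $\varphi_i$ by an approximant in $\M_\sa$, take the real part in type (S), and truncate using (\ref{E:Trunc}).

Call a convex combination of inner automorphisms of $\M$ an \emph{average}, and let $\mathcal D$ be the convex set of images of $g$ under averages. Let $\rho\in T(\M)$ and let $(b_n)$ be a sequence in $\mathcal D$ along which $\|\cdot\|_{2,\rho}$ tends to its infimum over $\mathcal D$. For any average $S$, the sequence $(S(b_n))$ has the same property. By the parallelogram law,
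\begin{equation}\label{L:Functions:1}
(b_n)\text{ is }\|\cdot\|_{2,\rho}\text{-Cauchy},\qquad\|S(b_n)-b_n\|_{2,\rho}\rightarrow0.
\end{equation}
If $\rho=\tau\in K$, then the limit is central in the factor $\M_\tau$, so it equals $\tau(g)1$. This applies to any self-adjoint element in place of $g$. By compactness, for $b\in\M_\sa$ and $\beta>0$ there are averages $S_1,\dots,S_r$ with
\begin{equation}\label{L:Functions:2}
\min_{i}\|S_i(b)-\tau(b)1\|_{2,\tau}<\beta,\qquad\tau\in K.
\end{equation}

For $b\in\mathcal D$ let $F_b(\tau)=\|b-\tau(g)1\|_{2,\tau}$. Suppose, for a contradiction, that there is $\beta>0$ with $\max_KF_b\geq2\beta$ for all $b\in\mathcal D$. As $F_b^2$ is convex in $b$, the Hahn--Banach theorem gives a Radon probability measure $\mu$ on $K$ with $\|F_b\|_{L^2(\mu)}\geq2\beta$ for all $b\in\mathcal D$. Let $\rho=\int\tau\,d\mu(\tau)$ and take $(b_n)$ as in (\ref{L:Functions:1}). Fix $n$ with $\|b_n-b_m\|_{2,\rho}<\beta/4$ for all $m\geq n$, and take $S_1,\dots,S_r$ as in (\ref{L:Functions:2}) for $b=b_n$. Averages are contractive for each $\|\cdot\|_{2,\tau}$, so
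$$
F_{b_n}(\tau)\leq\beta+2\|b_n-b_m\|_{2,\tau}+\sum_{i=1}^r\|S_i(b_m)-b_m\|_{2,\tau}
$$
for all $\tau\in K$ and $m\geq n$. Taking norms in $L^2(\mu)$ and letting $m\rightarrow\infty$ gives $2\beta\leq3\beta/2$, which is absurd.
\end{proof}

We now turn to a single factor. The point of the next lemma is that one perturbation works for a whole compact set at once.

\begin{lemma}\label{L:Wegner}
Let $P$ be a $\mathrm{II}_1$ factor with normalised trace $\tr$, let $\C\subset P$ be norm compact and let $\eps>0$. Then there are a unitary $u\in P$ and a positive contraction $y\in P$ such that
$$
\tr(\ker(c+u))<\eps,\qquad\tr(\ker(c+y))<\eps,\qquad c\in\C.
$$
\end{lemma}
\begin{proof}
For $z\in P$ and $\delta>0$ let $\nu_\delta(z)=\tr(\chi_{[0,\delta]}(|z|))$. This is the largest trace of a projection $e$ with $\|ze\|\leq\delta$, since any such $e$ has trivial intersection with $\chi_{(\delta,\infty)}(|z|)$. We need three properties:
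\begin{enumerate}[(a)]
\item if $\|z-z'\|\leq\delta$, then $\tr(\ker(z'))\leq\nu_\delta(z)$;
\item if $z-z'=(z-z')f$ for a projection $f$, then $|\nu_\delta(z)-\nu_\delta(z')|\leq\tr(f)$;
\item given $R>0$ and a finite set $\Lambda\subset\mathbb C$, for all sufficiently small $\delta>0$ we have $\sum_{\lambda\in\Lambda}\nu_\delta(z+\lambda)\leq1$ whenever $\|z\|\leq R$.
\end{enumerate}
The first is immediate, and the second follows on replacing $e$ by $e\wedge(1-f)$. For (c), take projections $e_\lambda$ with $\|(z+\lambda)e_\lambda\|\leq\delta$, and polynomials $p_\lambda$ with $p_\lambda(-\lambda)=1$ and $p_\lambda(-\lambda')=0$ for $\lambda'\in\Lambda\setminus\{\lambda\}$. Dividing $p_\lambda(t)-p_\lambda(-\lambda')$ by $t+\lambda'$, we find $B$, depending only on $R$ and $\Lambda$, with
$$
\|(p_\lambda(z)-p_\lambda(-\lambda'))e_{\lambda'}\|\leq B\delta,\qquad\lambda,\lambda'\in\Lambda.
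$$
Suppose that vectors $\xi_\lambda$ in the ranges of the $e_\lambda$ sum to zero. Applying $p_\lambda(z)$ gives $\|\xi_\lambda\|\leq B\delta\sum_{\lambda'}\|\xi_{\lambda'}\|$, so all the $\xi_\lambda$ vanish provided $|\Lambda|B\delta<1$. The row matrix $(e_\lambda)_{\lambda\in\Lambda}$ then has support $\bigoplus_\lambda e_\lambda$. This projection is equivalent to the range projection of the row, so $\sum_\lambda\tr(e_\lambda)\leq1$.

Fix an integer $m\geq4/\eps$. Let $\Lambda_1$ be the group of $m$-th roots of unity and $\Lambda_2=\{j/m^2:0\leq j<m\}$. Choose $\delta$ as in (c) for both of these sets, with $R=1+\max_{c\in\C}\|c\|$. Let $c_1,\dots,c_r$ be a $\delta$-net in $\C$. Choose $n>4r/\eps^2$ and projections $f_1,\dots,f_n\in P$ of trace $1/n$ which sum to $1$.

Let $u=\sum_i\lambda_if_i$, where the $\lambda_i$ are independent and uniformly distributed on $\Lambda_1$. For $\omega\in\Lambda_1$, the unitary $\omega u$ has the same distribution as $u$, and $\nu_\delta(c+\omega u)=\nu_\delta(u^*c+\omega)$. Averaging over $\omega$ and using (c) gives
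\begin{equation}\label{L:Wegner:1}
\E\,\nu_\delta(c+u)\leq1/m,\qquad c\in\C.
\end{equation}

Let $y=\sum_i\mu_if_i$, where the $\mu_i$ are independent and uniformly distributed on $\{1/m^2,2/m^2,\dots,1\}$. For $t\in\Lambda_2$, form $y_t$ by adding $t$ to each $\mu_i$ and then subtracting $1$ from those values which exceed $1$. Then $y_t$ has the same distribution as $y$, and $y_t-(y+t)$ is supported on a projection of expected trace $t<1/m$. By (b),
$$
\E\,\nu_\delta(c+y)=\E\,\nu_\delta(c+y_t)\leq\E\,\nu_\delta(c+y+t)+1/m.
$$
Averaging over $t$ and using (c) gives
\begin{equation}\label{L:Wegner:2}
\E\,\nu_\delta(c+y)\leq2/m,\qquad c\in\C.
\end{equation}

By (b), changing one of the $\lambda_i$ changes $\nu_\delta(c+u)$ by at most $1/n$. Revealing the $\lambda_i$ one at a time therefore produces $n$ martingale differences bounded by $1/n$, so $\nu_\delta(c+u)$ has variance at most $1/n$. By (\ref{L:Wegner:1}) and Chebyshev's inequality, $\nu_\delta(c+u)\geq\eps$ with probability at most $4/(n\eps^2)<1/r$. Hence some value of $u$ has $\nu_\delta(c_i+u)<\eps$ for all $i=1,\dots,r$, and (a) completes the proof for $u$. The same argument, starting from (\ref{L:Wegner:2}), produces $y$.
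\end{proof}

In a matrix algebra we can only handle compact sets of limited dimension. By a \emph{$j$-dimensional family} we mean a finite union of images of $[0,1]^j$ under affine maps into $V$. We say that the perturbation problem \emph{has room $j$ at} $\tau\in\partial_eX$ if either
\begin{itemize}
\item $n(\tau)=\infty$ and $\tau(s(a))\leq\tau(q)$, or
\item $n(\tau)<\infty$, the problem is of type (R), and $n(\tau)\big(\tau(q)-\tau(s(a))\big)\geq j$.
\end{itemize}
The first alternative does not depend on $j$, and in this case we say that there is \emph{unlimited room} at $\tau$.

\begin{lemma}\label{L:Fibre}
Suppose that the problem has room $j$ at $\tau\in\partial_eX$. Let $\C$ be a $j$-dimensional family and let $\eps,\eta>0$. Then there is $y\in V$ with $\|y\|\leq\eta$ such that $\C+y$ is $\eps$-good at $\tau$.
\end{lemma}
\begin{proof}
It suffices to find such a $y$ in $V_\tau$. Indeed, (D) then gives $\delta$ with $\max_{c\in\C}D_{\tau,\delta}(c+y)<\eps$. By (\ref{E:Trunc}), $y$ is a $\|\cdot\|_{2,\tau}$-limit of elements of $V$ of norm at most $\eta$, and by (\ref{E:Lip}) a close enough approximant will do.

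In type (S), apply Lemma \ref{L:Wegner} to $\eta^{-1}\C$ and multiply the resulting positive contraction by $\eta$. So assume that the problem is of type (R), and let $p=s(a)\in M_k(\M_\tau)$. We may assume that $p\neq0$.

Suppose that $n(\tau)=\infty$. Choose $v\in V_\tau$ with $v^*v=p$ and $vv^*\leq q$, and let $P=pM_k(\M_\tau)p$. Lemma \ref{L:Wegner}, applied to $\eta^{-1}v^*\C p$ and $\eps/k$, gives a unitary $u\in P$ such that, for each $c\in\C$, the element $b_c=v^*cp+\eta u$ of $P$ satisfies $\tau(p-s(b_c))<\eps$. Put $y=\eta vu$. Then
$$
v^*q(c+y)a=b_ca,
$$
so $\ker(q(c+y)a)\leq\ker(b_ca)$. As $a$ has full support in $P$, the elements $b_ca$ and $b_c$ have the same range projection, and so their supports have the same trace. Therefore
$$
D_\tau(c+y)\leq\tau(a\ker(b_ca))\leq\tau(p-s(b_ca))=\tau(p-s(b_c))<\eps.
$$

Suppose that $n(\tau)=n<\infty$. The projections $p$ and $q$ have ranks $n_p=n\tau(p)$ and $n_q=n\tau(q)$, where $n_q-n_p\geq j$. The set $\Sigma$ of $x\in V_\tau$ such that $qxp$ has rank less than $n_p$ is algebraic, of real codimension $2(n_q-n_p+1)>j$. So $\Sigma-\C$ is semialgebraic of positive codimension, and we can choose $y$ outside it with $\|y\|\leq\eta$. For $c\in\C$ we then have $\ker(q(c+y)a)=1-p$, whence $D_\tau(c+y)=0$.
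\end{proof}

The next lemma glues local perturbations together. Call a sequence $\U_0,\dots,\U_J$ of open covers of $K$ \emph{screenable} if there are families $\W_0,\dots,\W_J$, each consisting of pairwise disjoint open sets, such that every member of $\W_j$ lies in a member of $\U_j$ and $\bigcup_j\W_j$ covers $K$.

\begin{lemma}\label{L:Glue}
Let $K\subset\partial_eX$ and $\C_0\subset V$ be non-empty and compact, and let $\eps>0$. For $j=0,\dots,J$, let $\U_j$ be a finite open cover of $K$, and let $x_j$ and $y_{j,U}$, for $U\in\U_j$, be elements of $V$ of norm at most $\eta_j$. Define
\begin{equation}\label{L:Glue:1}
\C_{j+1}=\{c+x_j+ty_{j,U}:c\in\C_j,\ t\in[0,1],\ U\in\U_j\}.
\end{equation}
Suppose that:
\begin{enumerate}[(i)]
\item $\C_j+x_j+y_{j,U}+w$ is $\eps$-good on $U$ whenever $0\leq j\leq J$, $U\in\U_j$ and $w\in V$ has $\|w\|\leq2\sum_{i=j+1}^J\eta_i$;
\item $\U_0,\dots,\U_J$ is screenable.
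\end{enumerate}
Then there is $z\in V$ with $\|z\|\leq2\sum_{j=0}^J\eta_j$ such that $\C_0+z$ is $\eps$-good on $K$.
\end{lemma}
\begin{proof}
Take families $\W_j$ witnessing (ii). By compactness we may assume that they are finite. For $W\in\W_j$ choose $U(j,W)\in\U_j$ containing $W$. Shrinking the cover and using Urysohn's lemma, choose continuous functions $\varphi_{j,W}:K\rightarrow[0,1]$, vanishing outside $W$, such that at every point of $K$ at least one of them equals $1$. Define
$$
\zeta_j(\tau)=x_j+\sum_{W\in\W_j}\varphi_{j,W}(\tau)y_{j,U(j,W)},\qquad\zeta(\tau)=\sum_{j=0}^J\zeta_j(\tau).
$$
For each $j$ and $\tau$, at most one term in the sum over $\W_j$ is non-zero. Hence $\|\zeta_j(\tau)\|\leq2\eta_j$ and $\C_j+\zeta_j(\tau)\subset\C_{j+1}$.

Given $\tau\in K$, choose $j$ and $W$ with $\varphi_{j,W}(\tau)=1$, and let $U=U(j,W)$. Then $\tau\in U$ and
$$
\C_0+\zeta(\tau)\subset\C_j+x_j+y_{j,U}+\sum_{i>j}\zeta_i(\tau).
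$$
By (i), $\C_0+\zeta(\tau)$ is $\eps$-good at $\tau$. As $\zeta$ is continuous, we can apply (D) on $K\times\C_0$ to find $\delta>0$ with
$$
\max_{\tau\in K,\ c\in\C_0}D_{\tau,\delta}(c+\zeta(\tau))<\eps.
$$
By (\ref{E:Lip}), the element $z$ given by Lemma \ref{L:Functions} has the required property once $\gamma$ is small enough.
\end{proof}

Recall that a compact Hausdorff space has covering dimension at most $J$ if and only if every finite open cover has a finite open refinement which splits into $J+1$ families of pairwise disjoint sets (see \cite[Section 1]{KW}). Passing to a common refinement shows that on such a space every sequence of $J+1$ finite open covers is screenable.

\begin{lemma}\label{L:FD}
Let $K\subset\partial_eX$ be compact with $\dim K\leq J<\infty$, and let $\C$ be an $m$-dimensional family. Suppose that the problem has room $m+J$ at every point of $K$. Then for all $\eps,\eta>0$ there is $z\in V$ with $\|z\|\leq\eta$ such that $\C+z$ is $\eps$-good on $K$.
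\end{lemma}
\begin{proof}
We construct the data of Lemma \ref{L:Glue} by induction, with $\C_0=\C$ and all $x_j=0$, together with numbers $r_j>0$. Suppose that this has been done for the indices below $j\leq J$, and put
\begin{equation}\label{L:FD:1}
\eta_j=2^{-j-2}\min(\eta,r_0,\dots,r_{j-1}).
\end{equation}
By (\ref{L:Glue:1}), $\C_j$ is an $(m+j)$-dimensional family. For each $\tau\in K$, Lemma \ref{L:Fibre} gives $y\in V$ with $\|y\|\leq\eta_j$ such that $\C_j+y$ is $\eps$-good at $\tau$. By (O) and compactness we obtain a finite open cover $\U_j$ of $K$, elements $y_{j,U}$ of norm at most $\eta_j$, and $r_j>0$, such that $\C_j+y_{j,U}+w$ is $\eps$-good on $U$ whenever $\|w\|\leq r_j$. This completes the induction.

By (\ref{L:FD:1}) we have $2\sum_{i>j}\eta_i\leq r_j$ and $2\sum_j\eta_j\leq\eta$. So condition (i) of Lemma \ref{L:Glue} holds, and condition (ii) holds as $\dim K\leq J$.
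\end{proof}

This already settles the trace problem for boundaries of bounded dimension.

\begin{theorem}\label{T:FD}
Let $(\M,X)$ be a factorial tracially complete $C^*$-algebra. Suppose that, for some $d<\infty$, the extreme boundary $\partial_eX$ is a countable union of compact sets of covering dimension at most $d$. Then $T(\M)=X$.
\end{theorem}
\begin{proof}
Put $l=d+1$, and let $a\in M_k(\M)$ be a positive contraction with $\tau(s(a))\leq1$ for all $\tau\in X$. The problem $(M_{l,k}(\M),a,1_l)$ has room $d$ at every point of $\partial_eX$. By Lemma \ref{L:FD}, with $\C$ a single point and $m=0$, it is solvable over each of the given compact sets. Lemma \ref{L:Polar} gives $w\in M_{l,k}(\M)$ with $w^*w=a$, and so Lemma \ref{L:Criterion} applies.
\end{proof}

\section{Boundaries with property C}\label{Sect4}

\noindent
A compact Hausdorff space $K$ has \emph{property C}, or is a \emph{C-space}, if for every infinite sequence $\U_0,\U_1,\dots$ of open covers some initial segment $\U_0,\dots,\U_J$ is screenable \cite{Ha,AG}. Finite dimensional compact spaces have property C. So do all compact metrisable spaces which are countable unions of finite dimensional subspaces \cite{AG}.

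For such a space we cannot know in advance how many steps the construction in Lemma \ref{L:FD} will take. This does no harm at traces of type $\mathrm{II}_1$, but a trace of type $\mathrm{I}_n$ eventually runs out of room. We therefore deal with the traces of type $\mathrm{I}_j$ once and for all at step $j$, and this is the purpose of the elements $x_j$ in Lemma \ref{L:Glue}.

Write $\partial_nX=\{\tau\in\partial_eX:n(\tau)=n\}$. For a compact set $K\subset\partial_eX$ let $K_{\leq n}=\{\tau\in K:n(\tau)\leq n\}$, which is empty for $n\leq0$. Each $K_{\leq n}$ is closed. Indeed, for $n\geq1$ the Amitsur--Levitzki theorem and Kaplansky's density theorem show that $n(\tau)\leq n$ if and only if $\|S_{2n}(b_1,\dots,b_{2n})\|_{2,\tau}=0$ for all $b_i\in\M$, where $S_{2n}$ is the standard polynomial of degree $2n$.

\begin{lemma}\label{L:C}
Let $K\subset\partial_eX$ be a compact C-space and let $d\geq0$ be an integer. Suppose that, for each $n\in\N$, every compact subset of $K\cap\partial_nX$ has dimension at most $dn$. Let $(V,a,q)$ be a perturbation problem which has room $(d+1)n(\tau)$ at each $\tau\in K$ with $n(\tau)<\infty$, and unlimited room at the other points of $K$. Then it is solvable over $K$.
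\end{lemma}
\begin{proof}
Fix $x\in V$ and $\eps>0$, and put $\C_0=\{x\}$. We construct the data of Lemma \ref{L:Glue}, and numbers $r_j>0$, for all $j\geq0$. In doing so we maintain the condition that
\begin{equation}\label{L:C:1}
\C_j\text{ is a $j$-dimensional family which is $\eps$-good on }K_{\leq j-1}.
\end{equation}
This holds for $j=0$. Suppose that the construction is complete below $j$, and define $\eta_j$ by (\ref{L:FD:1}) with $\eta=\eps$.

By (\ref{L:C:1}) and (O), there is a relatively open set $O\subset K_{\leq j}$, containing $K_{\leq j-1}$, on which all sufficiently small translates of $\C_j$ are $\eps$-good. The set $K'=K_{\leq j}\setminus O$ is a compact subset of $K\cap\partial_jX$. So $\dim K'\leq dj$, and the problem has room $j+dj$ at each of its points. Lemma \ref{L:FD} gives $x_j\in V$, of norm as small as we please, such that $\C_j+x_j$ is $\eps$-good on $K'$. (If $K'$ is empty, take $x_j=0$.) We can therefore arrange that $\|x_j\|\leq\eta_j$ and that $\C_j+x_j$ is $\eps$-good on all of $K_{\leq j}$. By (O) there is $0<\eta_j'\leq\eta_j$ such that
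\begin{equation}\label{L:C:2}
\C_j+x_j+w\text{ is $\eps$-good on }K_{\leq j}\text{ whenever }\|w\|\leq\eta_j'.
\end{equation}

For each $\tau\in K$ there is $y\in V$ with $\|y\|\leq\eta_j'$ such that $\C_j+x_j+y$ is $\eps$-good at $\tau$. If $\tau\in K_{\leq j}$, we take $y=0$. Otherwise the problem has room $j$ at $\tau$, and we use Lemma \ref{L:Fibre}. By (O) and compactness we obtain a finite open cover $\U_j$ of $K$, elements $y_{j,U}$ of norm at most $\eta_j'$, and $r_j>0$, such that $\C_j+x_j+y_{j,U}+w$ is $\eps$-good on $U$ whenever $\|w\|\leq r_j$. Define $\C_{j+1}$ by (\ref{L:Glue:1}). By (\ref{L:C:2}), condition (\ref{L:C:1}) holds for $j+1$.

As $K$ has property C, the sequence $\U_0,\dots,\U_J$ is screenable for some $J$. Since $2\sum_{i>j}\eta_i\leq r_j$ and $2\sum_j\eta_j\leq\eps$, Lemma \ref{L:Glue} gives $z\in V$ with $\|z\|\leq\eps$ and $D_\tau(x+z)<\eps$ for all $\tau\in K$.
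\end{proof}

\begin{theorem}\label{T:Main}
Let $(\M,X)$ be a factorial tracially complete $C^*$-algebra such that $\partial_eX$ is a countable union of compact C-spaces. Suppose that there is $d\in\N$ such that, for each $n\in\N$, every compact subset of $\partial_nX$ has covering dimension at most $dn$. Then $T(\M)=X$.
\end{theorem}
\begin{proof}
Put $l=d+2$, and let $a\in M_k(\M)$ be a positive contraction with $\tau(s(a))\leq1$ for all $\tau\in X$. The problem $(M_{l,k}(\M),a,1_l)$ satisfies the hypotheses of Lemma \ref{L:C} over each of the given C-spaces. Now apply Lemmas \ref{L:Polar} and \ref{L:Criterion}.
\end{proof}

In type $\mathrm{II}_1$ there is unlimited room for much tighter problems, and this yields regularity. For the existence of projections we use two standard results. Zhang proved that projections over a $C^*$-algebra of real rank zero have the Riesz decomposition property: if $p\precsim q_1\oplus q_2$, then $p$ is a sum of projections $p_1\precsim q_1$ and $p_2\precsim q_2$ \cite{Zh}. Goodearl and Handelman proved that if $G$ is a dimension group with order unit, and every extreme state on $G$ has dense range in $\mathbb R$, then the image of $G$ is uniformly dense in the continuous affine functions on its state space (\cite{GH}; see \cite[Theorem 13.5]{Go}). We write $\Aff(X)$ for the space of continuous affine real functions on $X$.

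\begin{theorem}\label{T:Reg}
Let $(\M,X)$ be a type $\mathrm{II}_1$ factorial tracially complete $C^*$-algebra such that $\partial_eX$ is a countable union of compact C-spaces. Then:
\begin{enumerate}[(i)]
\item $\M$ has real rank zero and stable rank one;
\item if $p$ and $q$ are projections in matrix algebras over $\M$ with $\tau(p)\leq\tau(q)$ for all $\tau\in X$, then $p\precsim q$, and if equality holds for all $\tau\in X$, then $p\sim q$;
\item for each $f\in\Aff(X)$ with $0\leq f\leq1$ there is a projection $p\in\M$ with $\tau(p)=f(\tau)$ for all $\tau\in X$;
\item $T(\M)=X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (iv) is contained in Theorem \ref{T:Main}. By Lemma \ref{L:C}, the conclusion of Lemma \ref{L:Polar} holds for every perturbation problem with $\tau(s(a))\leq\tau(q)$ for all $\tau\in\partial_eX$.

(i) Apply this to $(\M,1,1)$. For a dense set of $x\in\M$ we obtain $w\in\M$ with $w^*w=1$ and $x=w|x|$. As $\tau(1-ww^*)=0$ for all $\tau\in X$, the element $w$ is unitary. So $x$ is the limit as $t\downarrow0$ of the invertible elements $x+tw=w(|x|+t)$, and $\M$ has stable rank one. For the problem $(\M_\sa,1,1)$, the unitary $w$ is the sign of $x$ in each $\M_\tau$, so it is self-adjoint. Then the invertible elements $x+tw$ are self-adjoint, and $\M$ has real rank zero.

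(ii) For $p\in M_k(\M)$ and $q\in M_l(\M)$, the problem $(M_{l,k}(\M),p,q)$ gives $w$ with $w^*w=p$ and $ww^*\leq q$. If the traces of $p$ and $q$ agree, then $\tau(q-ww^*)=0$ for all $\tau\in X$, so $ww^*=q$.

(iii) For a projection $p$ over $\M$ write $\hat p(\tau)=\tau(p)$. Let $G\subset\Aff(X)$ be the group generated by these functions, with the pointwise order and the order unit $1$. By (ii), every non-negative element of $G$ is of the form $\hat p$. Clearly $G$ is directed and unperforated, and it has the Riesz decomposition property by (i), (ii) and Zhang's theorem. So $G$ is a dimension group.

Every state on $G$ extends to a state on $\Aff(X)$, and hence is evaluation at a point of $X$. This point is unique, since projections span a dense subspace of $\M$. Thus the state space of $G$ is $X$. Let $\tau\in\partial_eX$. By real rank zero, each projection in $\M_\tau$ is a $\|\cdot\|_{2,\tau}$-limit of positive contractions in $\M$ with finite spectrum, and hence of their spectral projections for $[1/2,1]$. As $\M_\tau$ is a $\mathrm{II}_1$ factor, evaluation at $\tau$ has dense range on $G$. By the theorem of Goodearl and Handelman, $G$ is dense in $\Aff(X)$.

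Given $f$ as in the statement, choose $g_m\in G$ for $m\geq1$ with
$$
f+1-2^{-m}<g_m<f+1-2^{-m-1}.
$$
These functions increase and lie between $0$ and $2$. Using (ii) inductively, we find projections $p_1\leq p_2\leq\cdots$ in $M_2(\M)$ with $\hat p_m=g_m$. They are $\|\cdot\|_{2,X}$-Cauchy, and their limit is a projection with trace function $f+1$. Hence $f\in G$. So $f=\hat p$ for some projection $p$ over $\M$, and by (ii) we can take $p\in\M$.
\end{proof}

We finish by recording what this says for the two main sources of examples.

\begin{corollary}
Let $A$ be a unital $C^*$-algebra with $T(A)\neq\emptyset$ such that $\partial_eT(A)$ is a countable union of compact sets of bounded covering dimension. Then every tracial state on the uniform tracial completion of $A$ is the $2$-norm continuous extension of a tracial state on $A$. If $A$ has no non-zero finite dimensional representations, then this completion is also regular and has stable rank one.
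\end{corollary}
\begin{proof}
The completion is a factorial tracially complete $C^*$-algebra, whose designated traces are the continuous extensions of those of $A$ and generate the same von Neumann algebras \cite[Section 3]{TC}. Apply Theorems \ref{T:FD} and \ref{T:Reg}.
\end{proof}

\begin{corollary}
Let $\M$ be a $W^*$-bundle over a compact Hausdorff space $K$. Suppose either that $\dim K<\infty$ and the fibres are factors, or that $K$ is a C-space and the fibres are $\mathrm{II}_1$ factors. Then every tracial state on $\M$ is obtained by integrating the traces of the fibres against a probability measure on $K$. In the second case $\M$ is regular and has stable rank one.
\end{corollary}
\begin{proof}
A $W^*$-bundle of factors is a factorial tracially complete $C^*$-algebra whose designated traces are those in the statement, and whose extreme boundary is $K$ \cite[Proposition 3.6]{TC}. Apply Theorems \ref{T:FD} and \ref{T:Reg}.
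\end{proof}

\begin{remark}
Theorem \ref{T:Reg} requires some hypothesis on the boundary. Regular amenable algebras have uniform property $\Gamma$ \cite{Reg}, whereas Toms has constructed a simple nuclear non-elementary $C^*$-algebra without this property \cite{To}. We make no claim that the conditions in Theorems \ref{T:Main} and \ref{T:Reg} are the weakest possible.
\end{remark}

\end{document}
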